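\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Mb}{\overline M_n}
\newcommand{\RM}{\R\overline M_{(2k,l)}}
\newcommand{\RMo}{\R M_{(2k,l)}}
\newcommand{\Db}{\overline D}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[The first Stiefel--Whitney class of moduli of real curves]
{On the first Stiefel--Whitney class of the moduli of pointed real curves of genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short calculation of the first Stiefel--Whitney class of the moduli
space $\RM$ of pointed real curves of genus zero, for all $k$ and $l$. It rests
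on one change of variables in a rational differential form. We recover
Ceyhan's theorem and correct its statement for $l=2$ and for even $l\ge 6$.
The same calculation gives the orientation double cover.
\end{abstract}

\maketitle

\section{Introduction}

Stable real curves of genus zero with $k$ conjugate pairs of labeled points
and $l$ real labeled points form a closed manifold $\RM$. It is the real part
of the moduli space $\Mb$, $n=2k+l$, for a suitable real structure. Its
orientations, and their behavior at nodal curves, govern signs in real
Gromov--Witten theory (see \cite{chen,gz}).

Ceyhan \cite[Theorem 5.7]{c} expressed the Poincar\'e dual $[w_1]$ of the
first Stiefel--Whitney class of $\RM$ through codimension one strata, and
showed that it vanishes for $l=0$. His proof classifies the connected
components of the strata by decorated trees, orients them separately, and
compares the induced boundary orientations case by case. Amburg and Kreines
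\cite{ak} later treated $k=0$. They orient all open cells by one system of
coordinates and compare the signs of Jacobians on adjacent cells.

The purpose of this note is to prove the theorem for all $k$ and $l$ without
looking at cells, cyclic orderings or adjacency. We orient the open stratum by
a rational form on $\Mb$. The orientation jumps across a boundary divisor
exactly when the form has odd order along it. Since the complex divisor is
irreducible, one number decides this for all components of its real stratum,
and it may be computed in coordinates that are not real. When $m$ points
collide, the substitution $z_i=z_a+tu_i$ produces the factor $t^{m-2}$. This
settles the case $l>0$ at once, and the case $l=0$ after multiplying the form
by a monomial.

For $l>0$ the answer is as follows. Fix a conjugation-invariant set of three
labels. A divisor of two-component curves enters $[w_1]$ if the component
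carrying at most one of these labels has an odd number of labeled points. For
odd $l$ and for $l=4$ this is, term by term, the formula of \cite{c}. For
$l=2$ and for even $l\ge6$ the formula printed in \cite{c} has additional
terms. We show that their sum is not homologous to zero, so in these cases the
printed statement is false and we prove its correction.

The parity rule for $k=0$, and the idea of orienting the open stratum by global
coordinates, are in \cite{ak}. The relation between $w_1$ and a real canonical
divisor is classical (see Borel and Haefliger \cite{bh}). The exponent $m-2$ is
the familiar discrepancy in blow-up constructions of $\Mb$ such as
\cite{ke}, and our local coordinates come from the usual smoothing of a node,
which is also used in \cite{c}. We prove what we need of these facts. About
$\Mb$ we assume only Theorem \ref{kk}.

Sections \ref{complex} and \ref{real} fix notation for the complex and the real
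moduli spaces. In Section \ref{sw} we calculate $[w_1]$ and compare the result
with \cite{c}. Section \ref{cover} derives the orientation double covering.
All curves have genus zero, and homology has coefficients in $\mathbb Z/2$.

\section{Pointed complex curves and their moduli}\label{complex}

Here we recall the strata of $\Mb$ and choose coordinates near those of
codimension one.

\subsection{The strata of $\Mb$}
Let $N=\{1,\dots,n\}$ with $n\ge3$. Let $M_n\subset\Mb$ be the locus of smooth
curves.

\begin{thm}[Knudsen, Keel \cite{knu,ke}]\label{kk}
(i) The space $\Mb$ is a fine moduli space of stable $n$-pointed curves. It is
a smooth projective variety of dimension $n-3$, defined over $\R$. Relabeling
and forgetting points are morphisms defined over $\R$.

(ii) The curves with dual tree $\gamma$ form a smooth irreducible locally closed
subvariety $D_\gamma$, whose codimension is the number of edges of $\gamma$.

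(iii) The closures $\Db_\gamma$, for the two-vertex trees $\gamma$, are smooth
divisors with normal crossings. Their union is $\Mb\setminus M_n$.
\end{thm}

\subsection{Frames}\label{frames}
A \emph{frame} is a three-element subset $\fF\subset N$. Given a frame, call
$A\subset N$ \emph{light} if $|A|\ge2$ and $|A\cap\fF|\le1$. Exactly one
component of a two-component stable curve carries a light set of labels. We
call this component, and its vertex, light, and the other one \emph{heavy}.
Thus two-vertex trees $\gamma$ correspond bijectively to light sets $A$, and the
light vertex has valency $|A|+1$. We write $D_A=D_\gamma$, and $\ord_A$ for
the order of a rational function or form along $\Db_A$.

Choose distinct positions $z_f\in\CP$ for $f\in\fF$. A smooth pointed curve is
then uniquely of the form $(\CP;z_1,\dots,z_n)$. If one of the $z_f$ is
$\infty$, the functions $z_i$, $i\notin\fF$, identify $M_n$ with an open subset
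of $\C^{n-3}$.

Each $z_i$, $i\notin\fF$, extends to $\Mb$ as the morphism to
$\overline M_4\cong\CP$ that keeps the labels $\fF\cup\{i\}$. On $D_A$ the $z_i$
are the positions of the labeled points after the light component is
contracted. In particular, the $z_i$ with $i\in A$ coincide on $\Db_A$.

\subsection{Coordinates near the codimension one strata}
Let $A$ be light. Choose distinct $a,b\in A$ with $A\cap\fF\subset\{a\}$, and
put $B=(N\setminus A)\cup\{a\}$, so that $\fF\subset B$. Suppose that the frame
has finite positions, and define $t$ and $u_i$ by
\begin{equation}\label{subst}
z_i=z_a+tu_i\quad(i\in A),\qquad u_a=0,\quad u_b=1 .
\end{equation}

\begin{lem}\label{chart}
The $n-3$ functions $t$, $u_i$ $(i\in A\setminus\{a,b\})$ and $z_j$
$(j\in B\setminus\fF)$ are local coordinates on $\Mb$ at every point of $D_A$
where all $z_j$ are finite. In these coordinates $D_A=\{t=0\}$.
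\end{lem}

\begin{proof}
Regard these quantities as parameters, with the $u_i$, $i\in A$, distinct, the
$z_j$, $j\in B$, distinct, and $t$ small. In $\CP\times\CP$ take the curve
$z-z_a=tu$ of bidegree $(1,1)$, with labeled points
\[
p_i=(z_a+tu_i,\,u_i)\quad(i\in A),\qquad
p_j=\bigl(z_j,\,(z_j-z_a)/t\bigr)\quad(j\notin A).
\]
For $t\ne0$ this is $(\CP;z_1,\dots,z_n)$. For $t=0$ it is the curve
$\{z=z_a\}\cup\{u=\infty\}$, which lies in $D_A$. In both cases the isomorphism
class determines the parameters, because three special points on each component
have prescribed positions. So this family of stable curves gives an injective
holomorphic map to $\Mb$. The dimensions are equal, hence the map is an open
embedding.
\end{proof}

\section{Moduli of pointed real curves and their stratification}\label{real}

Let $n=2k+l$. Let $\sigma$ be the involution of $N$ that exchanges $i$ and $i+k$
for $1\le i\le k$ and fixes the remaining $l$ labels. We write
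$\bar\imath=\sigma(i)$. Complex conjugation followed by relabeling by $\sigma$ is
an anti-holomorphic involution $c_\sigma$ of $\Mb$, and $\RM$ is its fixed point
set. It consists of the curves with a real structure taking each $p_i$ to
$p_{\bar\imath}$. We put $\R Y=Y\cap\RM$ for $Y\subset\Mb$, and
$\RMo=M_n\cap\RM$.

Near a fixed point of $c_\sigma$ there are holomorphic coordinates in which
$c_\sigma$ is complex conjugation and a given invariant complex submanifold is
a coordinate subspace. Indeed, start with coordinates $f$ adapted to the
submanifold, and choose among the functions $f+\overline{f\circ c_\sigma}$ and
$\sqrt{-1}\,(f-\overline{f\circ c_\sigma})$.

Hence $\RM$ is a closed manifold of dimension $n-3$. Since $c_\sigma$ permutes
the strata, a stratum with a real point is invariant, and its real part is a
submanifold whose codimension is the number of edges. The stratum $D_A$ is
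invariant exactly when
\[
\sigma A=A\qquad\text{or}\qquad\sigma A=N\setminus A,
\]
and the second case requires $l=0$. For such $A$ we call the closed hypersurface
$\R\Db_A$ a \emph{wall}.

In \cite{c}, the set $\R D_\gamma$ is divided into open and closed pieces
$C_{(\gamma,u)}$ according to the arrangement $u$ of the special points, called
a u-planar structure. As $\R\Db_\gamma\setminus\R D_\gamma$ has smaller
dimension, the fundamental cycle of a wall is the sum of the closures of these
pieces:
\begin{equation}\label{pieces}
[\R\Db_\gamma]=\sum_u\,[\overline C_{(\gamma,u)}].
\end{equation}
We shall not need to know what the pieces are.

\section{The first Stiefel--Whitney class of $\RM$}\label{sw}

We first reduce $[w_1]$ to the orders of a rational form, and then compute these
orders.

\subsection{Orientations of the open stratum}
Call a rational $(n-3)$-form on $\Mb$ \emph{admissible} if it has no zeros or
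poles in $M_n$, and its restriction to $\RMo$ is real after multiplication by
one nonzero constant.

\begin{lem}\label{jump}
An admissible form $\omega$ orients $\RMo$, and this orientation extends across
a point of $\R D_A$ if and only if $\ord_A\omega$ is even. Consequently
\[
[w_1]=\sum_{\text{walls}}\ord_A\omega\cdot[\R\Db_A].
\]
\end{lem}

\begin{proof}
Scale $\omega$ so that it is real on $\RMo$. It is then a volume form there.
Near a point of $\R D_A$ take coordinates $x_1,\dots,x_{n-3}$ as in Section
\ref{real}, with $D_A=\{x_1=0\}$. Then
\[
\omega=x_1^{\ord_A\omega}\,h\;dx_1\wedge\dots\wedge dx_{n-3},
\]
where $h$ has no zeros and is real at real points. This proves the first claim.

A generic loop in $\RM$ misses the strata of codimension at least two and is
transverse to the walls. The value of $w_1$ on it is the number of jumps of the
orientation, modulo $2$. By the first claim, this is the intersection number
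of the loop with the stated cycle.
\end{proof}

\subsection{Orders along the codimension one strata}
For a frame $\fF$ with any choice of positions, put
\[
\Omega=\bigwedge_{i\notin\fF}dz_i .
\]

\begin{lem}\label{order}
For every light set $A$ we have $\ord_A\Omega\equiv|A|\pmod 2$.
\end{lem}

\begin{proof}
Moving the frame by a M\"obius transformation $g$ multiplies $\Omega$ by
$\prod_{i\notin\fF} g'(z_i)$. This is the square of a rational function,
because $g'$ is. So we may assume that the frame has finite positions. Then
\eqref{subst} gives
\[
\Omega=\pm\,t^{|A|-2}\;dt\wedge\bigwedge_{i\in A\setminus\{a,b\}}du_i\wedge
\bigwedge_{j\in B\setminus\fF}dz_j ,
\]
since $z_a$ is either constant or one of the coordinates $z_j$. By Lemma
\ref{chart} the order is $|A|-2$.
\end{proof}

\subsection{The first Stiefel--Whitney class}
When $l>0$ there are $\sigma$-invariant frames. The one used in \cite{c} is
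\begin{equation}\label{cframe}
\fF=\{2k+1,n-1,n\}\ \text{ for } l\ge3,\qquad
\fF=\{k,2k,n\}\ \text{ for } l=1,2 .
\end{equation}

\begin{thm}\label{main}
(i) Let $l>0$ and let $\fF$ be any $\sigma$-invariant frame. Then
\[
[w_1]=\sum_{\substack{A\ \mathrm{light},\ \sigma A=A\\ |A|\ \mathrm{odd}}}[\R\Db_A]
=\sum_{(\gamma,u)}[\overline C_{(\gamma,u)}].
\]
The last sum runs over the $\sigma$-invariant two-vertex trees $\gamma$ whose
light vertex has even valency, and over all u-planar structures on them.

(ii) If $l=0$, then $[w_1]=0$.
\end{thm}

\begin{proof}
(i) Some label of $\fF$ is fixed by $\sigma$; place it at $\infty$. Place the
other two at $0,1$ if they are fixed, and at $\pm\sqrt{-1}$ if they are
exchanged. The real structure of a curve in $\RMo$ agrees with $z\mapsto\bar z$
at these three points, hence everywhere. Thus $z_{\bar\imath}=\overline{z_i}$ on
$\RMo$. Up to sign, $\Omega$ restricts to a product of real forms $dz_i$ and
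imaginary forms $dz_i\wedge d\overline{z_i}$, so it is admissible. Now apply
Lemmas \ref{jump} and \ref{order}, and then \eqref{pieces}.

(ii) Here $k\ge2$. Take $\fF=\{1,\bar1,2\}$ with $z_1=0$, $z_{\bar1}=\infty$,
$z_2=1$, and put $\lambda=z_{\bar2}$. The real structure of a curve in
$\R M_{(2k,0)}$ exchanges $0$ with $\infty$ and $1$ with $\lambda$. So it is
$z\mapsto\lambda/\bar z$, with $\lambda$ real, and
$\lambda/z_{\bar\imath}=\overline{z_i}$ for $3\le i\le k$. Therefore the form
\[
\omega=d\lambda\wedge\bigwedge_{i=3}^k
\Bigl(dz_i\wedge d\frac{\lambda}{z_{\bar\imath}}\Bigr)
=\pm\,\lambda^{k-2}\Bigl(\prod_{i=3}^k z_{\bar\imath}\Bigr)^{-2}\,\Omega
\]
is admissible. By Lemma \ref{order},
\[
\ord_A\omega\equiv|A|+k\,\ord_A\lambda\pmod2 .
\]

If $\sigma A=A$, then $|A|$ is even. Being light, $A$ contains neither $1$ nor
$\bar1$. So $\lambda\ne0,\infty$ on $D_A$, and $\ord_A\lambda=0$.

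If $\sigma A=N\setminus A$, then $|A|=k$ and $A$ contains one label
$a\in\{1,\bar1\}$. Being light, it omits $2$, and so it contains $b=\bar2$. Move
the frame to finite positions by a M\"obius transformation $g$. By Lemma
\ref{chart}, the function $t=g(\lambda)-g(z_a)$ vanishes simply along $D_A$. As
$z_a\in\{0,\infty\}$, this gives $\ord_A\lambda=\pm1$.

In both cases $\ord_A\omega$ is even, and $[w_1]=0$ by Lemma \ref{jump}.
\end{proof}

\subsubsection{Example}
For $n=5$ the light sets of odd size are $(N\setminus\fF)\cup\{f\}$ with
$f\in\fF$. Such a set is invariant when $\sigma$ fixes $f$. So $[w_1]$ is
represented by three circles for $(2k,l)=(0,5)$ and $(2,3)$, and by one circle
for $(4,1)$. This matches the descriptions of these surfaces in \cite{c} as a
torus blown up three times, a sphere blown up three times, and a sphere blown up
once.

\subsection{Comparison with Ceyhan's formula}\label{compare}
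The proof of Theorem \ref{main} is complete, and it remains to match it with the
statement in \cite{c}. From now on $l>0$ and $\fF$ is the frame \eqref{cframe}.

For a $\sigma$-invariant two-vertex tree, let $v_e$ be the vertex carrying the
label $n$, and $v^e$ the other vertex. Let $|v|$ be the valency of $v$, and
$|v|_\R$ the number of its real flags, the node included. The sum in
\cite[Theorem 5.7(i)]{c} runs over the trees for which
\begin{itemize}
\item[(a)] $v^e$ is light and $|v^e|$ is even; or
\item[(b)] $v_e$ is light, $|v_e|_\R\ne3$ and $|v_e|(|v^e|-1)$ is even; or
\item[(c)] $v_e$ is light, $|v_e|_\R=3$ and $|v^e|_\R=1$.
\end{itemize}
We test this sum on the following loops.

\begin{lem}\label{loop}
Let $S\subset N\setminus\fF$ be nonempty and $\sigma$-invariant. There is a loop
$L_S$ in $\RM$ that meets the wall of $S\cup\{n\}$ once, transversally. Any other
wall $\R\Db_A$ that it meets has $n\notin A$, and either $|A|=2$ or $A\subset S$.
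\end{lem}

\begin{proof}
Take distinct $z_1,\dots,z_n\in\C$ with $z_{\bar\imath}=\overline{z_i}$ and
$z_n=0$, and multiply the $z_i$ with $i\in S$ by a parameter $s$. This leaves the
frame in place. The resulting rational map extends to a morphism $\CP\to\Mb$, and
$L_S$ is its restriction to $s\in\RP$.

Use Lemma \ref{chart} with $A=S\cup\{n\}$ and $a=n$. Near $s=0$ the coordinate
$t$ is a nonzero multiple of $s$, and the other coordinates are constant. So at
$s=0$ the loop crosses $\R D_{S\cup\{n\}}$ transversally and meets no other wall.

For $s\ne0$ no other point coincides with $z_n$. For $s\ne0,\infty$ no three
points coincide, and for $s=\infty$ only the points of $S$ coincide. Since the
points of $A$ coincide on $\Db_A$, the claim follows.
\end{proof}

\begin{prop}\label{same}
If $l$ is odd or $l=4$, conditions (a)--(c) select exactly the trees of Theorem
\ref{main}(i). If $l=2$, or $l\ge6$ is even, the cycle they define does not
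represent $[w_1]$.
\end{prop}

\begin{proof}
Let $A$ be an invariant light set containing $r$ fixed labels, so that
$|A|\equiv r\pmod 2$. If $n\notin A$, only (a) can apply, and it says that $|A|$
is odd.

If $n\in A$, then $r\ge1$. Condition (b) says that $r\ne2$ and $(r+1)(l-r)$ is
even, and (c) says that $r=l=2$. So every $A$ with $r$ odd is selected. Hence
(a)--(c) give the cycle of Theorem \ref{main} plus the sum $E$ of the walls with
$n\in A$ and
\[
r=l=2,\qquad\text{or}\qquad r\ge4\ \text{ with $r$ and $l$ even}.
\]
For $l\ge3$ the set $A$ omits two fixed labels of $\fF$, so $r\le l-2$. Thus $E$
has no terms if $l$ is odd or $l=4$.

If $l=2$, take $S=\{n-1\}$. If $l\ge6$ is even, let $S$ consist of three fixed
labels outside $\fF$. In both cases the wall of $S\cup\{n\}$ occurs in $E$. Lemma
\ref{loop} gives $L_S\cdot E=1$, so $E$ is not homologous to zero.
\end{proof}

The smallest instance is the circle $\R\overline M_{(2,2)}$. It is orientable,
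but its only wall, a single point, satisfies (c).

\section{The orientation double covering of $\RM$}\label{cover}

We now read off the gluing rule for the orientation double cover when $l>0$.
Place the frame as in the proof of Theorem \ref{main}(i).

\subsection{Construction of the covering}
Cut $\RM$ along all its walls. They cross normally, so the result is a manifold
with corners $\overline C$. Interpret a sign $\varepsilon$ as an orientation of
the real circle of a smooth curve, compared with that of $\RP$ in the coordinate
$z$. Then $\overline C\times\{\pm1\}$ compactifies the space of smooth real curves
with oriented real part. In \cite{c} these orientations are recorded by o-planar
structures.

Consider a point of $\R D_A$. After an orientation-preserving real change of $z$
we may assume that the node is finite. Let $x_1$ be a real local equation of the
wall, and let $\mu\in\R$ be the mean of the $z_i$, $i\in A$. By Lemma
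\ref{chart}, the function $(z-\mu)/x_1$ tends to a real coordinate on the light
component. So, from the side $\eta=\operatorname{sign}x_1$, the orientation
$\varepsilon$ tends to
\begin{equation}\label{limit}
\varepsilon\ \text{ on the heavy circle},\qquad
\varepsilon\eta\ \text{ on the light circle}.
\end{equation}
Thus the four points $(\eta,\varepsilon)$ of $\overline C\times\{\pm1\}$ over the
given point correspond to the four ways of orienting its two circles.

Glue two of these points if they differ by reversing
\begin{itemize}
\item the light circle only, when $|A|$ is even;
\item the heavy circle only, when $|A|$ is odd.
\end{itemize}
Extend the gluing to closed faces by continuity, and let
$\R\widetilde M_{(2k,l)}$ be the quotient. This is the recipe of
\cite[Section 6.1]{c}, with the list (a)--(c) replaced by that of Theorem
\ref{main}.

\begin{thm}
The map $\R\widetilde M_{(2k,l)}\to\RM$ is the orientation double cover.
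\end{thm}

\begin{proof}
The orientation given by $\Omega$ extends to $\overline C$, because the nodal
curves off the walls have codimension at least two. Attach to $(y,\varepsilon)$
this orientation at $y$, multiplied by $\varepsilon$. This identifies
$\overline C\times\{\pm1\}$ with the orientation double cover cut along the
preimages of the walls. The cover is recovered by regluing closed faces in pairs.
By Lemmas \ref{jump} and \ref{order}, the point $(\eta,\varepsilon)$ over
$\R D_A$ is glued to $(-\eta,(-1)^{|A|}\varepsilon)$. By \eqref{limit}, this is
the rule above.
\end{proof}

\subsection{Orientability}
Finally we recover \cite[Corollary 6.2]{c}.

\begin{cor}
The manifold $\RM$ is orientable if and only if $l=0$ or $n\le4$.
\end{cor}

\begin{proof}
For $l=0$ use Theorem \ref{main}(ii). For $n\le4$ the dimension is at most one.
Otherwise $N\setminus\fF$ contains an invariant set $S$ with two elements. By
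Lemma \ref{loop}, the only wall with $|A|$ odd that meets $L_S$ is that of
$S\cup\{n\}$, and it is crossed once. Hence $w_1(L_S)=1$.
\end{proof}

\end{document}
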